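\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\p}{\partial}
\newcommand{\fl}{\mathrm{flat}}

\begin{document}

\title{PSEUDO-COMPLEX GENERAL RELATIVITY:\\
THE REGULAR KERR SOLUTIONS WITH A CARTER CONSTANT\\
AND THE NECESSITY OF DARK ENERGY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kerr problem of pseudo-complex General Relativity (pc-GR) is investigated
without special assumptions on the source. All asymptotically flat separable
metrics with the angular part of the Kerr solution are admitted. They contain
four free radial functions and may have horizons. It is shown that flat space
is the only regular one which obeys the null energy condition near the
rotation axis. Thus, in this class the ring singularity can only be removed by
a dark energy which violates all standard energy conditions. Next, all smooth
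circular gray stars with Carter's constant are determined, without assuming
separable coordinates. They are geodesically complete and globally hyperbolic,
and they are flat to infinite order on a central disc. Explicit solutions are
given for every mass, spin and charge. Finally, the result is shown to be
sharp: an arbitrarily small change of Carter's constant at infinity allows
smooth rotating stars which obey the dominant and strong energy conditions.
\end{abstract}

\noindent PACS: 04.20.Jb, 04.20.Dw, 04.50.Kd

\section{Introduction}

General Relativity (GR) describes a rotating black hole by the Kerr solution,
in good agreement with observation. This solution has a hidden symmetry,
Carter's constant \cite{carter}, which makes its geodesics integrable. It also
has a singular ring, surrounded by closed timelike curves. Most attempts to
remove the ring retain the hidden symmetry, and the question arises what kind
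of source is needed for that.

One such attempt is the pseudo-complex General Relativity (pc-GR) of Hess and
Greiner \cite{hess1}, whose field equations contain an additional term, read
as dark energy. Caspar, Sch\"onenbach, Hess, Sch\"afer and Greiner
\cite{caspar} obtained Schwarzschild, Reissner-Nordstr\"om and Kerr solutions
without event horizon, the {\it gray stars}. Their Kerr solution is a special
one. It follows from Carter's ansatz after several components of the source
have been chosen for convenience. As we will see, it is still singular at
$r=0$. Later work varied the fall-off of the dark energy \cite{hess2}, and a
regular center was recently discussed in the static case \cite{weber}.

The solution of \cite{caspar} belongs to the class of G\"urses and G\"ursey
\cite{gg}, in which the mass is replaced by one function $m(r)$. Regular
models of this class were found to violate the weak energy condition
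\cite{bambi,neves}. Torres and Fayos \cite{torres} proved that the curvature
invariants are finite exactly if $m(0)=m'(0)=m''(0)=0$, and that the weak
energy condition then fails whenever $m(r)$ has a nonzero Taylor term at
$r=0$. This is the closest earlier result. The same class is studied further
in \cite{maeda,simpson,wang,tello}. Violations of the null energy condition
were also found in particular separable models outside of it
\cite{mazza,franzin}. The general separable metric
\cite{benenti,johannsen,papa} has four radial functions, however. We know of
no theorem which decides whether this freedom can restore the energy
conditions. Interiors for the Kerr metric have also been constructed without
asking for separability \cite{hph}.

In this paper we show that the additional functions cannot restore even the
null energy condition. In contrast to Penrose's theorem \cite{he}, neither a
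trapped surface nor a Cauchy surface is assumed. We also replace the special
solution of \cite{caspar} by the general one without singularities. The main
tool is an expansion of the focusing of light to second order around the
rotation axis.

In section 2 the problem is formulated. Section 3 contains the proof that the
null energy condition has to fail (result I). In section 4 all smooth gray
stars with Carter's constant are determined (result II). Section 5 shows that
the assumption on this constant cannot be relaxed (result III). In section 6
we comment on observations, and the conclusions are drawn in section 7.

\section{Formulation of the Kerr problem}

We use units with $G=c=1$ and the signature $(-+++)$. The projected, real
metric of pc-GR satisfies
\begin{equation}
R_{\mu\nu}-\tfrac12 g_{\mu\nu}R
=8\pi\left(T^{\rm matter}_{\mu\nu}+T^{\rm de}_{\mu\nu}\right),
\label{einstein}
\end{equation}
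where the dark energy term is modelled phenomenologically
\cite{caspar,hess2}. We leave this term free and use no other property of
pc-GR. The results therefore apply to standard GR as well. The null energy
condition (NEC) reads
\begin{equation}
\Ric(k,k)=R_{\mu\nu}k^\mu k^\nu\ \ge\ 0\qquad\text{for all null vectors }k .
\label{nec}
\end{equation}
It follows from each of the weak, strong and dominant energy conditions.
Ordinary matter, the Maxwell field and a cosmological constant all obey it, so
that a violation has to be carried by $T^{\rm de}_{\mu\nu}$.

Let $a\neq0$ be the Kerr parameter. Reversing $\phi$ if necessary, we take
$a>0$. The angular part of the inverse Kerr metric is
\begin{equation}
\Theta=\p_\theta^2+\Big(a\sin\theta\,\p_t+\frac{1}{\sin\theta}\p_\phi\Big)^2 .
\label{Theta}
\end{equation}
The general separable metric \cite{benenti,papa} with Kerr's angular functions
can be written as
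\begin{equation}
\Sigma\,g^{-1}=\Delta\,\p_r^2-\frac{(P\p_t+A\p_\phi)^2}{\Delta}
+C\,\p_\phi^2+\Theta,\qquad \Sigma=P-a^2\sin^2\theta .
\label{metric}
\end{equation}
Here $P,\Delta,A,C$ are smooth functions of $r$. The choice of the radial
coordinate has been used to make $r$ an affine parameter of the light rays on
the axis. With $dv=dt+P\,dr/\Delta$ and $d\psi=d\phi+A\,dr/\Delta$ we get
\begin{equation}
\Sigma\,g^{-1}=\Delta\,\p_r^2+2(P\p_v+A\p_\psi)\p_r+C\,\p_\psi^2+\Theta,
\label{ingoing}
\end{equation}
where $\p_v=\p_t$ and $\p_\psi=\p_\phi$. This form is valid across horizons,
and no sign is imposed on $\Delta$. Carter's constant is
$K^{\mu\nu}p_\mu p_\nu$, with the Killing tensor
\begin{equation}
K=\Theta-a^2\cos^2\theta\;g^{-1}.
\label{carter}
\end{equation}

Flat space corresponds to $P=\Delta=r^2+a^2$, $A=a$, $C=0$. In the
G\"ursey-G\"urses class only $\Delta$ is changed. Carter's ansatz, as used in
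\cite{caspar}, allows also a general $P$, and Johannsen's metric
\cite{johannsen} is the case $C=0$. With the abbreviations
\begin{equation}
\Pi=P^2-a^2\Delta\sin^2\theta,\qquad
D^2=(P-aA\sin^2\theta)^2+C\,\Pi\sin^2\theta,
\end{equation}
the inversion of (\ref{metric}) gives
\begin{equation}
\sqrt{-g}=\frac{\Sigma^2\sin\theta}{D},\quad
g^{tt}=-\frac{\Pi}{\Delta\Sigma},\quad
\omega:=\frac{g^{t\phi}}{g^{tt}}=\frac{PA-a\Delta}{\Pi},\quad
g_{\phi\phi}=\frac{\Sigma\,\Pi\sin^2\theta}{D^2}.
\label{comp}
\end{equation}
The function $\omega$ is the angular velocity of frame dragging. Its value on
the axis is $\omega_0(r)=(PA-a\Delta)/P^2$. Asymptotic flatness is needed only
in the weak form
\begin{equation}
P/r^2\to1,\qquad \Delta/r^2\to1,\qquad A/r\to0,\qquad C\to0
\qquad (r\to\infty).
\label{asym}
\end{equation}

Next we specify what is meant by the absence of a singularity. Let the four
functions be smooth for $r>r_0$, with $P>a^2$, so that $\Sigma>0$. We call the
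metric {\it regular} in each of the following two cases.
\begin{itemize}
\item[(a)] $r_0=-\infty$. The axial light ray is complete and no ring appears,
as in a wormhole or a black bounce.
\item[(b)] $r_0$ is finite, the functions are smooth up to $r_0$, and
$P(r_0)=a^2$. Then $\Sigma$ vanishes on the ring $r=r_0$, $\theta=\pi/2$. We
require that $g^{tt}$, $g^{t\phi}$ and the Gauss curvature $\mathcal K$ of the
surfaces $t,\phi={\rm const}$ stay bounded when the ring is approached within
the equatorial plane.
\end{itemize}
The three quantities in (b) have an invariant meaning. The first two are
entries of the inverse Gram matrix of the Killing vectors. The third is the
sectional curvature of the plane orthogonal to them. They are bounded whenever
the metric and its symmetries have a $C^2$ extension to the ring, with Killing
vectors spanning a timelike plane there. For the surface metric
$\Sigma(dr^2/\Delta+d\theta^2)$ one finds at $\theta=\pi/2$
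\begin{equation}
\mathcal K=\frac{\Delta P'^2}{2(P-a^2)^3}
-\frac{2\Delta P''+\Delta'P'+4a^2}{4(P-a^2)^2},
\label{gauss}
\end{equation}
where a prime denotes $d/dr$. In particular, (b) holds for every smooth mass
function which satisfies the conditions of \cite{torres}.

The solution of \cite{caspar} has $P=r^2+a^2$, $A=a$, $C=0$ and
$\Delta=P-2mr+B/(2r)$, with $B>0$. Its curvature scalar is
\begin{equation}
R=\frac{2-\Delta''}{\Sigma}=-\frac{B}{r^3\Sigma}.
\end{equation}
It diverges at $r=0$, which the axial light ray reaches at a finite affine
parameter. Moreover $g_{\phi\phi}<0$ for small $r$ off the axis. A large $B$
thus removes the horizon, but neither the singularity nor the closed timelike
curves.

\section{The necessity of the dark energy}

In this section lengths are measured in units of $a$, i.e., $a=1$. We first
compute the Ricci tensor along light rays near the axis. Afterwards the NEC is
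imposed.

\subsection{Light rays near the axis}

Consider null geodesics with $k_v=1$, $k_\psi=0$ and a small Carter constant
$\varepsilon^2$. According to (\ref{ingoing}) we may take
\begin{equation}
k=dv-\frac{\varepsilon^2}{P+W}\,dr+k_\theta\,d\theta,\qquad
W=\sqrt{P^2-\varepsilon^2\Delta},\qquad
k_\theta^2+\sin^2\theta=\varepsilon^2 .
\label{k}
\end{equation}
With the affine parameter $\lambda$ they obey $\Sigma\,dr/d\lambda=W$ and
$\Sigma\,d\theta/d\lambda=k_\theta$. Let
$\vartheta(\sigma,\varepsilon)=\varepsilon\sin\sigma+O(\varepsilon^3)$ solve
the pendulum equation $\vartheta_{\sigma\sigma}=-\sin\vartheta\cos\vartheta$
with $\vartheta=0$, $\vartheta_\sigma=\varepsilon$ at $\sigma=0$. For fixed
constants $r_*$ and $\beta$ we select the rays
\begin{equation}
\theta=\vartheta(\sigma+\beta,\varepsilon),\qquad
\sigma=\int_{r_*}^r\frac{dr}{W},\qquad
\lambda=\int_{r_*}^r\frac{\Sigma\,dr}{W},
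\label{rays}
\end{equation}
together with their translates in $v$ and $\psi$.

Since $\theta$ is odd in $\varepsilon$, these rays form a smooth congruence
near each point of the axis with $\sin(\sigma+\beta)>0$. It has no twist,
because $dk=0$ reduces to
$(W\p_r+k_\theta\p_\theta)\varepsilon^2=0$, which says that $\varepsilon$ is
constant on each ray. In the coordinates $(v,r,\varepsilon,\psi)$ we have
$k^\varepsilon=0$. Therefore $\nabla_\mu k^\mu$ is the derivative of
$\ln(\sqrt{-g}\,k^r\p_\varepsilon\theta)$ along the ray, i.e.,
\begin{equation}
\nabla_\mu k^\mu=\frac{d\ln\Phi^2}{d\lambda},\qquad
\Phi^2=\frac{\Sigma\,W\sin\theta\;\p_\varepsilon\theta}{\varepsilon\,D}.
\label{Phi}
\end{equation}
The function $\Phi$ is smooth in $r$ and $\varepsilon^2$, so that the
expansions below may be differentiated.

The shear is a smooth trace-free tensor on the two-dimensional screen and is
invariant under rotations. Hence it vanishes on the axis together with its
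first derivatives, and its square is $O(\varepsilon^4)$. The Raychaudhuri
equation \cite{he} becomes
\begin{equation}
\Ric(k,k)=-\frac{2}{\Phi}\frac{d^2\Phi}{d\lambda^2}+O(\varepsilon^4).
\label{ray}
\end{equation}
For $\varepsilon=0$ we have $d\lambda=dr$ and $\Phi=\varrho\sin(\sigma+\beta)$,
where $\varrho=\sqrt P$ and $\sigma'=\varrho^{-2}$. This gives the first
identity,
\begin{equation}
\Ric(k,k)\big|_{\rm axis}=-\frac2\varrho\Big(\varrho''-\frac1{\varrho^3}\Big).
\label{id1}
\end{equation}

The next order will be needed only for $P=1+r^2$ and $r_*=0$. We define
\begin{equation}
\delta=\Delta-P,\quad I=\int_0^r\frac{\delta\,dr}{2P^3},\quad
L=\int_0^r\frac{\delta\,dr}{2P^2},\quad
E=\frac{A-1}{2P^2}-\frac{C}{4P},
\end{equation}
and also $\alpha=\arctan r+\beta$ and
$\ell(r)=\sqrt P\sin\alpha=r\cos\beta+\sin\beta$. We compare each quantity
with its value in flat space ($\delta=0$, $A=1$, $C=0$) at the same $r$,
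$\varepsilon$ and $\beta$.

By (\ref{rays}), $\sigma$ changes by $\varepsilon^2I$ and $\lambda$ by
$\varepsilon^2L$, up to $O(\varepsilon^4)$. Consequently $\theta$ changes by
$\varepsilon^3I\cos\alpha+O(\varepsilon^5)$, and $\Sigma$ only by
$O(\varepsilon^4)$. The other factors in (\ref{Phi}) change by $\varepsilon^2$
times
\begin{equation}
\begin{aligned}
\ln\sin\theta&:\ I\cot\alpha, &\qquad
\ln\p_\varepsilon\theta&:\ 3I\cot\alpha,\\
\ln W&:\ -\frac{\delta}{2P^2}, &\qquad
\ln D&:\ \Big(\frac C2-\frac{A-1}{P}\Big)\sin^2\alpha .
\end{aligned}
\end{equation}
In flat space write $\Phi=f(\lambda,\varepsilon)$. Then
$f=\ell(\lambda)+O(\varepsilon^2)$, and (\ref{ray}) gives
$f_{\lambda\lambda}=O(\varepsilon^4)$. We collect the changes, including that
of $\lambda$, and use $\ell\cot\alpha=\cos\beta-r\sin\beta$. The result is
$\Phi=f(\lambda,\varepsilon)+\varepsilon^2u_\beta(r)+O(\varepsilon^4)$ with
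\begin{equation}
u_\beta=2(\cos\beta-r\sin\beta)\,I-L\cos\beta-\frac{\ell\,\delta}{4P^2}
+\ell^3E .
\label{ubeta}
\end{equation}
Inserted into (\ref{ray}), this is the second identity,
\begin{equation}
\Ric(k,k)=-\frac{2\varepsilon^2}{\ell}\,u_\beta''+O(\varepsilon^4)
\qquad(\ell>0).
\label{id2}
\end{equation}

The third identity concerns the angular momentum. We use the standard equation
for the frame dragging \cite{bardeen}, with $i,j\in\{r,\theta\}$,
\begin{equation}
R^t{}_\phi=\frac{1}{2\sqrt{-g}}\,
\p_i\big(\sqrt{-g}\,g^{ij}g^{tt}g_{\phi\phi}\,\p_j\omega\big).
\end{equation}
The symmetry $(t,\phi)\to(-t,-\phi)$ implies $R^r{}_\phi=R^\theta{}_\phi=0$,
so that $\Ric(k,\p_\psi)=R^t{}_\phi$. With (\ref{comp}) and
$\p_\theta\omega=2\omega\Delta\sin\theta\cos\theta/\Pi$ we obtain
\begin{equation}
\Ric(k,\p_\psi)=-\frac{D}{2\Sigma^2\sin\theta}\left[
\p_r\Big(\frac{\Sigma\,\Pi^2\sin^3\theta}{D^3}\p_r\omega\Big)
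+\p_\theta\Big(\frac{2\Sigma\,\Pi\,\omega\sin^4\theta\cos\theta}{D^3}\Big)
\right].
\end{equation}
Both sides are rational in the four functions and their derivatives, with no
$\Delta$ in a denominator. The relation therefore holds near the axis for any
sign of $\Delta$. For small $\theta$ it reads
\begin{equation}
\Ric(k,\p_\psi)=-\frac{\sin^2\theta}{2P}
\Big[(P^2\omega_0')'+8\omega_0\Big]+O(\theta^4).
\label{id3}
\end{equation}

As a check, take the Kerr-Newman metric, $\delta=-2mr+Q^2$, $A=1$, $C=0$. The
mass drops out of (\ref{id2}) and (\ref{id3}). There remain
$2Q^2\varepsilon^2/P^3$ and $2Q^2\sin^2\theta/P^2$, which are the values given
by its Maxwell field.

\subsection{Solving the null energy condition}

Assume now that the metric is regular, satisfies (\ref{asym}), and obeys
(\ref{nec}) in some neighborhood of the half axis $\theta=0$, $r>r_0$. We will
determine the four functions one after the other.

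{\it The function $P$.} By (\ref{id1}), $\varrho''\le\varrho^{-3}$. Hence
$\varrho'+\int_r^\infty\varrho^{-3}dr$ is non-increasing and has a limit for
$r\to\infty$. Because of $\varrho/r\to1$, it follows that $\varrho'\to1$. Put
\begin{equation}
\mathcal E=\varrho'^2+\frac1{\varrho^2},\qquad
\mathcal E'=2\varrho'\Big(\varrho''-\frac1{\varrho^3}\Big),\qquad
\mathcal E(\infty)=1 .
\end{equation}
Let $(r_1,\infty)$ be the largest interval on which $\varrho'>0$. There
$\mathcal E$ is non-increasing, so $\mathcal E\ge1$. If $r_1>r_0$, then
$\varrho'(r_1)=0$ and $\varrho(r_1)\le1$, contrary to $P>1$. Thus $r_1=r_0$,
and $\mathcal E\ge1$ is equivalent to
\begin{equation}
\big(\sqrt{P-1}\,\big)'\ \ge\ 1\qquad(r>r_0).
\label{slope}
\end{equation}
This excludes case (a). We are in case (b) and shift $r$ so that $r_0=0$.

On the equator,
\begin{equation}
g^{tt}=\frac{\Delta-P^2}{\Delta\,(P-1)},\qquad
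g^{t\phi}=-\frac{P^2\omega_0}{\Delta\,(P-1)} .
\label{equator}
\end{equation}
The boundedness of $g^{tt}$ gives $\Delta(0)=1$. That of (\ref{gauss}) then
gives $P'(0)=0$, i.e., $\mathcal E(0)=1$. The monotonic function $\mathcal E$
is therefore constant, and equality holds in (\ref{slope}). Using
(\ref{equator}) once more, we have
\begin{equation}
P=1+r^2,\qquad \delta=O(r^2),\qquad \omega_0=O(r^2)\qquad(r\to0).
\label{step1}
\end{equation}

{\it The light cone of the center.} We may now use (\ref{id2}). For $\beta=0$
the rays start at the center of the disc, $\ell=r$, and
\begin{equation}
u_0=2I-L-\frac{r\,\delta}{4P^2}+r^3E .
\end{equation}
The NEC requires $u_0''\le0$. By (\ref{step1}), $u_0(0)=u_0'(0)=0$. If $u_0'$
were negative somewhere, $u_0$ would decrease at least linearly from there on.
But (\ref{asym}) implies that $I$ and $L$ are bounded and that $u_0/r\to0$.
Hence
\begin{equation}
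u_0\equiv0,\qquad\text{and}\qquad \Ric(k,k)=O(\varepsilon^4)
\quad\text{for }\beta=0 .
\label{step2}
\end{equation}
The NEC is saturated to second order on these rays. It can then only hold for
the neighboring null directions if two first variations vanish.

{\it The frame dragging.} Fix $r>0$ and $\beta=0$. Let $e$ be the unit vector
along $\p_\psi$, which is orthogonal to $k$. Choose a bounded null vector $n$
orthogonal to $e$, with $g(n,k)=-1$. The vector
$k_\tau=k+\tau e+\frac12\tau^2n$ is null, and
\begin{equation}
\Ric(k_\tau,k_\tau)=2\tau\,\Ric(k,e)+O(\tau^2)+O(\varepsilon^4).
\end{equation}
If the bracket in (\ref{id3}) were not zero, $\Ric(k,e)$ would be exactly of
order $\varepsilon$. One of the choices $\tau=\pm\varepsilon^{3/2}$ would then
violate the NEC for small $\varepsilon$. Therefore
\begin{equation}
(P^2\omega_0')'+8\omega_0=0 .
\end{equation}
This linear equation has no singular point, and $\omega_0(0)=\omega_0'(0)=0$
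by (\ref{step1}). We conclude that $\omega_0\equiv0$.

{\it The remaining functions.} At fixed $r>0$, the function
$\beta\mapsto u_\beta''(r)$ is non-positive near $\beta=0$ and vanishes there.
Its derivative vanishes too, so that $\dot u''=0$, where
\begin{equation}
\dot u:=\p_\beta u_\beta\big|_{\beta=0}=-2rI-\frac{\delta}{4P^2}+3r^2E .
\end{equation}
Since $\dot u=O(r^2)$ by (\ref{step1}), we get $\dot u\equiv0$. We eliminate
$E$ and use $\delta=2P^3I'$:
\begin{equation}
0=r\dot u-3u_0=rPI'-2(r^2+3)I+3L .
\end{equation}
With $L'=PI'$, differentiation leads to
\begin{equation}
rPI''+(4r^2-2)I'-4rI=0,\qquad\text{i.e.,}\qquad
I=\frac{c_1+c_2(5r^3+3r^5)}{P^2}.
\end{equation}
The condition $I(0)=0$ gives $c_1=0$, and the boundedness of $I$ gives
$c_2=0$. Thus $\Delta=P$. Now $\omega_0=0$ yields $A=1$, and $u_0=0$ yields
$C=0$. All four functions have their flat values, and we have proven:

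\medskip
\noindent{\bf (I)} {\it Let $a\neq0$. A regular metric (\ref{ingoing}) which
satisfies (\ref{asym}) and obeys the null energy condition near the half axis
$\theta=0$, $r>r_0$, is flat. Every other regular metric of this class, with
or without horizons, violates the null energy condition in each neighborhood
of that half axis.}

\section{The general pseudo-complex Kerr solution without singularities}

So far the separable form was assumed. We now start from a smooth star and
assume only that Carter's constant exists.

By a {\it smooth gray star} we mean a $C^\infty$ metric on
$\mathbb R\times\mathbb R^3$,
\begin{equation}
ds^2=-N^2dt^2+\gamma_{ij}(dx^i-\omega\eta^idt)(dx^j-\omega\eta^jdt),
\qquad \eta=\p_\phi=x^1\p_2-x^2\p_1 ,
\label{star}
\end{equation}
with $N>0$ and positive definite $\gamma$. The fields $N,\omega,\gamma$ do not
depend on $t$. They are invariant under rotations about the $x^3$-axis and
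under $x^2\to-x^2$. The last property is the usual circularity condition, also
contained in the ansatz of \cite{caspar}. For $|x|\to\infty$ we require
$N\to1$, $\gamma_{ij}\to\delta_{ij}$ and $|x|\,\omega\to0$.

Let $(\bar r,\bar\theta,\phi)$ be the spheroidal coordinates
\begin{equation}
x^1+ix^2=\sqrt{\bar r^2+a^2}\,\sin\bar\theta\,e^{i\phi},\qquad
x^3=\bar r\cos\bar\theta .
\label{oblate}
\end{equation}
We say that the star {\it has Carter's constant} if it admits a smooth Killing
tensor $K$, with the symmetries of the metric, whose Cartesian components
satisfy
\begin{equation}
K=\Theta(\bar\theta)-a^2\cos^2\bar\theta\;g^{-1}+o(1)\qquad(|x|\to\infty).
\label{Kasym}
\end{equation}
This holds, for example, if the exterior is the Kerr-Newman metric or that of
\cite{caspar} and the tensor (\ref{carter}) can be continued through the star.

\subsection{Solving the Killing equation}

Let $\mathcal M$ be the plane $t=0$, $x^2=0$, with the induced metric $q$. In
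this subsection $i,j$ refer to $\mathcal M$ and $\mathsf a,\mathsf b$ to
$t,\phi$. By circularity, $g^{-1}$ and $K$ have no mixed components. We order
the Poisson bracket of $g^{\mu\nu}p_\mu p_\nu$ and $K^{\mu\nu}p_\mu p_\nu$ by
powers of $p_i$. The cubic terms say that $K^{ij}$ is a Killing tensor of $q$.
The linear terms give
\begin{equation}
q^{ij}\p_jK^{\mathsf{ab}}=K^{ij}\p_jg^{\mathsf{ab}} .
\label{linear}
\end{equation}
Denote the eigenvalues of $K^i{}_j$ by $X\ge-Y$, and put $\Sigma=X+Y$.
Condition (\ref{Kasym}) implies
\begin{equation}
\Sigma=|x|^2(1+o(1)),\qquad Y=a^2\cos^2\bar\theta+o(1),
\label{eigen}
\end{equation}
and the eigendirection of $X$ approaches that of $\p_{\bar\theta}$.

We now use a method of Birkhoff and Kolokoltsov \cite{kolo}. In an isothermal
coordinate $z$, with $q=\Lambda|dz|^2$, the trace-free part of $K^{ij}p_ip_j$
is $2\,{\rm Re}(Fp_z^2)$, and $\Sigma=\Lambda|F|$. The coefficient of $p_z^3$
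in the Killing equation says that $F$ is holomorphic. In the appendix it is
shown that $z$ can be chosen to map $\mathcal M$ onto $\mathbb C$, and that
$F$ is then a polynomial of degree two.

The reflection of $\mathcal M$ in the axis is an anti-conformal involution, so
we can choose $z$ such that it reads $z\to-\bar z$. It preserves $K$, which
means $F(-\bar z)=\overline{F(z)}$. After a translation along the axis,
\begin{equation}
F=-\frac{z^2-c^2}{\kappa^2},\qquad c^2\in\mathbb R,\quad\kappa>0 .
\end{equation}
The overall sign follows because, far out on the axis, the larger eigenvalue
belongs to the transverse direction.

Outside the segment joining $\pm c$ we introduce coordinates by
$z=i(e^\zeta-\frac14c^2e^{-\zeta})$, with $\zeta=\xi-i\theta$ and
$e^\xi>|c|/2$. Since $(dz/d\zeta)^2=z^2-c^2$,
\begin{equation}
q=\kappa^2\Sigma\,(d\xi^2+d\theta^2),\qquad
K^{ij}p_ip_j=\frac{Xp_\theta^2-Yp_\xi^2}{\kappa^2\Sigma}.
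\end{equation}
The rest of the Killing equation gives $X=X(\xi)$ and $Y=Y(\theta)$.

For large $\xi$, we measure the curve $\xi={\rm const}$ with the metric
$q/\Sigma$. By (\ref{eigen}) and the direction of this curve,
$\kappa|d\theta|=(1+o(1))|d\bar\theta|$ uniformly. Both angles run from $0$ to
$\pi$, in the same sense for a suitable orientation of $z$. Hence $\kappa=1$
and $\bar\theta\to\theta$ for $\xi\to\infty$. As $Y$ does not depend on $\xi$,
we have $Y=a^2\cos^2\theta$ everywhere.

This fixes the sign of $c^2$. For $c=0$ the eigenvalue $-Y$ would be
discontinuous at $z=0$. For $c^2<0$ a zero of $\Sigma$ would lie at the end
$\theta=0$ of the segment. Then $X=-a^2$ on the segment, and $\Sigma<0$ in its
interior, which is impossible. Thus we may take $c>0$. After a shift of $\xi$,
\begin{equation}
z=c\,(\cosh\xi\sin\theta+i\sinh\xi\cos\theta),\qquad\xi\ge0 .
\end{equation}
The set $\xi=0$ is a disc in space, and $\Sigma$ vanishes only on its rim.

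Equation (\ref{linear}) now reads
$\p_\xi(K^{\mathsf{ab}}+Yg^{\mathsf{ab}})=0$ and
$\p_\theta(Xg^{\mathsf{ab}}-K^{\mathsf{ab}})=0$. The first combination can be
evaluated at $\xi\to\infty$, where (\ref{Kasym}) gives
$\Theta^{\mathsf{ab}}(\theta)$. We call the second one
$\mathcal R^{\mathsf{ab}}(\xi)$. Their sum is
\begin{equation}
\Sigma\,g^{\mathsf{ab}}=\mathcal R^{\mathsf{ab}}(\xi)
+\Theta^{\mathsf{ab}}(\theta).
\end{equation}
Evaluation at $\theta=\pi/4$ shows that $X$ and $\mathcal R^{\mathsf{ab}}$ are
smooth up to $\xi=0$. On the axis, $\mathcal R^{tt}=-\Sigma/N^2<0$. We
therefore obtain the form (\ref{metric}) by setting
\begin{equation}
P=X+a^2,\quad \Delta=-\frac{P^2}{\mathcal R^{tt}},\quad
A=-\frac{\Delta\mathcal R^{t\phi}}{P},\quad
C=\mathcal R^{\phi\phi}+\frac{A^2}{\Delta},\quad
r=\int_0^\xi\!\sqrt\Delta\,d\xi .
\label{dict}
\end{equation}

On the axis, $\Delta=N^2P$ and $dr$ is $N$ times the element of length. Hence
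$r/|x|\to1$ there, and the first two conditions in (\ref{asym}) follow from
(\ref{eigen}). The third follows from $r\omega_0\to0$. The fourth follows from
(\ref{comp}), because $g_{\phi\phi}/\Sigma\to1$ on the equator. The positivity
of $N$ and $\gamma$ is expressed by
\begin{equation}
P>a^2,\qquad 0<a^2\Delta<P^2,\qquad D^2>0\qquad(r>0).
\label{pos}
\end{equation}

It remains to use the smoothness at the rim. Put
$\Sigma_0=a^2(\sinh^2\xi+\cos^2\theta)$. Then $\Sigma/\Sigma_0=c^2\Lambda/a^2$
is smooth. Flat space, with $r=a\sinh\xi$, has the same angular functions as
the star, so that
\begin{equation}
X-X_\fl=\Sigma_0\Big(\frac{\Sigma}{\Sigma_0}-1\Big),\qquad
\mathcal R^{\mathsf{ab}}-\mathcal R^{\mathsf{ab}}_\fl
=\Sigma_0\Big(\frac{\Sigma}{\Sigma_0}g^{\mathsf{ab}}
-g^{\mathsf{ab}}_\fl\Big).
\end{equation}
The left hand sides depend on $\xi$ only. The brackets are smooth in
$(\xi,\theta)$ near $(0,\pi/2)$. If a left hand side had a lowest nonzero
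Taylor term, a power of $\xi$ would be divisible by the polynomial
$\xi^2+(\theta-\pi/2)^2$. This is impossible. With (\ref{dict}) we find that
\begin{equation}
P-r^2-a^2,\quad \Delta-r^2-a^2,\quad A-a,\quad C
\qquad\text{vanish to infinite order at }r=0 .
\label{flatdisc}
\end{equation}
A similar joining of radial and angular functions at the focal set is known
for the St\"ackel potentials of galactic dynamics \cite{dezeeuw}.

\subsection{The regular pc-Kerr metrics}

Conversely, let four smooth functions on $[0,\infty)$ satisfy (\ref{asym}),
(\ref{pos}) and (\ref{flatdisc}). We identify $r,\theta$ with the coordinates
(\ref{oblate}), so that $\Sigma_0=r^2+a^2\cos^2\theta$. For $r>0$ the metric
(\ref{metric}) is smooth, including the axis, and has the form (\ref{star}).

Near the disc we use $\p r/\p x^{1,2}=rx^{1,2}/\Sigma_0$,
$\p r/\p x^3=(r^2+a^2)\cos\theta/\Sigma_0$ and $\Sigma_0\ge r^2$. They show
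that every Cartesian derivative of $r$, $\cos\theta$, $1/\Sigma_0$ and of the
components of $\p_r$ is bounded by a power of $1/r$. By (\ref{flatdisc}), all
derivatives of $g^{-1}-g_\fl^{-1}$ therefore tend to zero on the closed disc,
and the metric is smooth on $\mathbb R^4$. The same holds for (\ref{carter}),
because $K=K_\fl-a^2\cos^2\theta\,(g^{-1}-g^{-1}_\fl)$ with
\begin{equation}
K_\fl^{\mu\nu}p_\mu p_\nu=|x\times p|^2+2ap_tp_\phi+a^2(p_t^2-p_3^2).
\end{equation}
The required behavior at infinity follows from (\ref{comp}) and (\ref{asym}).

Every metric (\ref{star}) is also globally well behaved. The quantities $N$,
$1/N$, $\omega$ and $\omega\eta^i$ are bounded, and $\gamma$ is uniformly
equivalent to $\delta_{ij}$. On a geodesic with tangent $u$,
\begin{equation}
N^2u^t=-p_t-\omega p_\phi,\qquad
\gamma_{ij}(u^i-\omega\eta^iu^t)(u^j-\omega\eta^ju^t)=g(u,u)+N^2(u^t)^2 .
\end{equation}
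As $p_t$, $p_\phi$ and $g(u,u)$ are conserved, all Cartesian components of $u$
are bounded, and the geodesic is complete. On causal curves $|dx/dt|$ is
bounded, so the slices $t={\rm const}$ are Cauchy surfaces. The velocity
$dx/dt=\omega\eta$ is timelike, and remains so if a small constant radial
velocity is added. Thus an observer can escape from every point, and there is
no event horizon.

The solutions are regular in the sense of case (b), so that result I applies
to them. Altogether:

\medskip
\noindent{\bf (II)} {\it For $a\ne0$, the smooth gray stars with Carter's
constant are exactly the metrics (\ref{metric}) whose four functions satisfy
(\ref{asym}), (\ref{pos}) and (\ref{flatdisc}). They are geodesically complete
and globally hyperbolic and have no event horizon. Apart from flat space, each
of them violates the null energy condition, and none is real-analytic.}
\medskip

The last statement holds because the curvature and all its covariant
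derivatives vanish on the disc.

Explicit solutions are easily written down. Take $P=r^2+a^2$, $A=a$, $C=0$ and
\begin{equation}
\Delta=(1-\chi)P+\chi\Delta_*,\qquad
\Delta_*=r^2+a^2-2mr+Q^2+\frac{B}{2r}.
\label{explicit}
\end{equation}
Choose $r_1>0$ such that $0<a^2\Delta_*<P^2$ for $r\ge r_1$, which is possible
for all values of the parameters. Let $r_2>r_1$, and let $\chi(r)\in[0,1]$ be
smooth, equal to $0$ for $r\le r_1$ and to $1$ for $r\ge r_2$. Then $D=\Sigma$,
and (\ref{pos}) holds by convexity.

For $Q=0$ this star agrees with the solution of \cite{caspar} for $r\ge r_2$.
For $B=0$ and $a^2+Q^2\le m^2$, any $r_1$ outside the horizon is allowed, so
the Kerr-Newman metric can be kept arbitrarily close to its horizon. With
$a=0$ and $\Delta_*>0$ for $r\ge r_1$, the same formula gives smooth
Schwarzschild and Reissner-Nordstr\"om stars. Flat cores have been used before
as a model, for instance by Simpson and Visser \cite{simpson}. What result II
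adds is that flatness on the disc is forced.

\section{A rotating star without dark energy}

We now show that the term $o(1)$ in (\ref{Kasym}) cannot be replaced by a
small constant. Let $m>0$ and $a>0$ be given, let $r,\theta$ be the
coordinates (\ref{oblate}), and let $b$ be a large length. We use the
potential of Kuzmin and Kutuzov \cite{kk}, here in oblate coordinates,
\begin{equation}
U=\frac{1}{\sqrt{r^2+a^2+b^2}+\sqrt{a^2\sin^2\theta+b^2}} .
\end{equation}
It is smooth on $\mathbb R^3$, because
\begin{equation}
U^{-2}=|x|^2+a^2+2b^2+2V,\qquad
V^2=a^2\big((x^1)^2+(x^2)^2\big)+b^2\big(|x|^2+a^2+b^2\big),
\label{UV}
\end{equation}
where $V$ is the product of the two roots. With a fixed smooth step $\chi_0$,
which rises from $0$ to $1$ on the interval $[1,2]$, we define
\begin{equation}
g^{-1}=\frac{\delta^{ij}\p_i\p_j-(1+4mU)\p_t^2-2w\,\p_t\p_\phi}{1+2mU},
\qquad w=\frac{2ma\,\chi_0(r/b)}{r\,\Sigma_0}.
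\label{kkmetric}
\end{equation}
This is a smooth gray star. At large distances
$\gamma_{ij}=(1+2m/|x|)\delta_{ij}+O(|x|^{-2})$ and
$\omega=2ma/|x|^3+O(|x|^{-4})$. Its mass is $m$ and its angular momentum is
$ma$.

The product $\Sigma_0U$ is the difference of the two roots, and $\Sigma_0w$
depends on $r$ only. Hence the Hamilton-Jacobi equation separates after
multiplication by $\Sigma_0(1+2mU)$. The separation constant belongs to
\begin{equation}
K=\Theta-a^2\cos^2\theta\,g^{-1}+h\,(g^{-1}+2\p_t^2),\qquad
h=2m\Big(\sqrt{a^2\sin^2\theta+b^2}-b\Big).
\label{Kb}
\end{equation}
This tensor is smooth everywhere, as is seen from the equivalent form
\begin{equation}
K=K_\fl+2m\big[(a^2+b^2+V)U-b\big](g^{-1}+2\p_t^2)
+2a^2w\cos^2\theta\,\p_t\p_\phi .
\end{equation}
At infinity the additional term in (\ref{Kb}) approaches $h$ times the unit
matrix, and $0\le h\le ma^2/b$.

To find the source we measure lengths in units of $b$. Then $m$ and $a$ are
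small. Put $s=\sqrt{1+|x|^2}$ and $U_0=1/(1+s)$. By (\ref{UV}) and
(\ref{kkmetric}), the derivatives of order $j\le2$ satisfy, uniformly in $x$,
\begin{equation}
\p^jU_0=O(s^{-1-j}),\qquad \p^j(U-U_0)=O(a^2s^{-2-j}),\qquad
\p^j(w\eta^i)=O(ma\,s^{-2-j}).
\end{equation}
To first order in $m$ we have $g_{tt}=-(1-2mU)$,
$g_{ij}=(1+2mU)\delta_{ij}$ and $g_{ti}=-w\eta^i$. The terms with $U$
contribute only $G_{tt}=-2m\nabla^2U$ to the linearized Einstein tensor. The
nonlinear terms are $O(m^2s^{-4})$. Therefore
\begin{equation}
G_{\mu\nu}=-2m\nabla^2U_0\;\delta^t_\mu\delta^t_\nu
+O\big(m(m+a)s^{-4}\big),\qquad
-\nabla^2U_0=\frac{1+2s}{s^3(1+s)^2}\ \ge\ \frac{3}{4s^4}.
\end{equation}
In an orthonormal frame the source is thus a positive function times
${\rm diag}(1,0,0,0)+O(m+a)$, with an error which is uniform on
$\mathbb R^3$. The tensor ${\rm diag}(1,0,0,0)$ satisfies the dominant and the
strong energy condition strictly, and so does every tensor close to it.
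Restoring the units, we have shown:

\medskip
\noindent{\bf (III)} {\it For every $m>0$, $a\neq0$ and all sufficiently large
$b$, the metric (\ref{kkmetric}) is a smooth gray star of mass $m$ and angular
momentum $ma$ which obeys the dominant and strong energy conditions. It has an
exact Killing tensor, which satisfies (\ref{Kasym}) up to an error of at most
$ma^2/b$.}

\section{Some experimental considerations}

The circular orbits studied in \cite{caspar} lie at $r\ge\sqrt{3B/4m}$. For
$Q=0$ and $B>64m^3/27$ one has $\Delta_*>0$ for all $r>0$ \cite{caspar}, and
$\Delta_*\le P$ for $r\ge\sqrt{B/4m}$. In (\ref{explicit}) we may thus take
$r_1=\sqrt{B/4m}$ and $r_2<\sqrt{3B/4m}$. The singularity is then removed
without any change of the orbital frequencies predicted there.

Equation (\ref{flatdisc}) gives $N=1$ and $\omega=0$ on the central disc,
whatever the profile of the dark energy. Light from an emitter at rest on this
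disc, if it escapes, reaches a distant observer without redshift.

On the other hand, result III shows that the necessity of the dark energy
depends on the exact form of Carter's constant. An agreement with
(\ref{Kasym}) within a finite accuracy does not by itself imply a violation of
the NEC.

\section{Conclusions}

We have reconsidered the Kerr problem of pc-GR without the special choices for
the source made in \cite{caspar}. For the whole separable class with Kerr's
angular functions, regularity and the null energy condition leave only flat
space. Compared with the theorem of Torres and Fayos \cite{torres}, one free
function is replaced by four and the weak energy condition by the null one.
No nonzero Taylor term at the disc is required, and asymptotic flatness is
used instead. The statement covers regular black holes and black bounces as
well as gray stars.

For smooth stars without horizon the separable form was derived from the
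existence of Carter's constant, and the general solution was found. These
solutions are geodesically complete, and all the non-flat ones contain dark
energy which violates the NEC. Equivalently, a smooth circular star of
ordinary matter with a rotating Kerr or Kerr-Newman exterior cannot preserve
Carter's constant in its interior.

Several questions remain open. We have not treated non-circular metrics,
integrals of higher than second order in the momenta, or a ring which lies on
a horizon. The four radial functions are not fixed by our arguments, and the
stability of the solutions has not been investigated.

\section*{Appendix: The function $F$ is a quadratic polynomial}

The metric $q$ is smooth and uniformly equivalent to the Euclidean metric of
$\mathcal M$. The modulus of its Beltrami coefficient is therefore bounded by
a constant less than one. We use two standard facts \cite{astala}. For such a
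coefficient, the Beltrami equation has a solution $z$ which is a smooth
quasiconformal diffeomorphism onto $\mathbb C$. Furthermore, a quasiconformal
homeomorphism of the plane and its inverse grow at most like a power. Hence
$z$ is a global isothermal coordinate, and $|x|\le{\rm const}\,|z|^n$ for
large $|z|$ and some $n$.

By (\ref{eigen}), the entire function $F$ has no zeros for $|z|\ge R_0$, if
$R_0$ is large. Because of $\Sigma=\Lambda|F|$,
\begin{equation}
J(R):=\int_{R_0<|z|<R}\frac{d^2z}{|F|}
=\int_{R_0<|z|<R}\frac{dA_q}{\Sigma},
\end{equation}
where $dA_q$ is the area element of $q$. With $\Sigma\sim|x|^2$ we obtain
$J(R)\le{\rm const}\,\ln R$ for large $R$, and also $J(R)\to\infty$.

We apply the mean value property to $1/F$ on the disc of radius $|z|/2$ around
$z$. For large $|z|$ it gives
\begin{equation}
\left|\frac{z^2}{F(z)}\right|\le\frac4\pi\,J\big(\tfrac32|z|\big)
\le{\rm const}\,\ln|z| .
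\end{equation}
Thus $z^2/F$ has a removable singularity at infinity. Its value there is not
zero, since otherwise $1/F=O(|z|^{-3})$ and $J$ would be bounded. An entire
function with a pole of order two at infinity is a polynomial of degree two.

\end{document}
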